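\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}
\setlist[enumerate]{nosep,label=(\alph*)}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\preceq}{\preccurlyeq}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\supp}{supp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{A classification of the sets of maximal elements\\ for the small-ball preorder}
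\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
The masses of small balls order the points of a space according to how probable they are, and the weak modes of a probability measure are the greatest elements of this preorder.
Lambley and Sullivan found an absolutely continuous measure on $\R$ with no weak mode whose maximal elements include a countable dense antichain.
This article determines all the sets that can occur.
A subset of $\R^n$ is the set of maximal elements of a measure with no weak mode if and only if it is co-analytic and Lebesgue null, and every such set is realised as an antichain by a measure with a bounded density.
The same holds in every infinite-dimensional separable Banach space if null sets are replaced by sets that are covered infinitely often by balls with radii tending to zero; there the measure can be taken equivalent to a Gaussian.

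\smallskip\noindent\textbf{Keywords.}
antichains $\bullet$ co-analytic sets $\bullet$ local behaviour of measures $\bullet$ maximum a posteriori estimation $\bullet$ modes of probability measures

\smallskip\noindent\textbf{2020 MSC.}
28A15 $\bullet$ 28A05 $\bullet$ 28C20 $\bullet$ 06A06 $\bullet$ 62F10

\section{Introduction}

A maximum a posteriori (MAP) estimator is meant to be a most probable point of a posterior measure $\mu$.
When $\mu$ has no continuous density, one can compare two points through the masses of the balls around them as the radius tends to zero.
This comparison is a preorder $\preceq_0$, and its greatest elements are the weak modes of $\mu$.
The ratio of two ball masses may oscillate, so there can be \emph{maximal} elements, which no point exceeds, even when there is no greatest element.

\citet{LS} raised the possibility of accepting maximal elements as modes and asked how large an antichain of them can be.
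Their Theorem~5.11 gives a density on $\R$, built from singularities of order $|x|^{-1/2}$, for which the dyadic rationals in $(0,1)$ are maximal and pairwise incomparable.

The purpose of this article is to give an exact answer, in every separable Banach space (Theorem~\ref{thm:main}).
In $\R^n$, a set lies in an antichain of maximal elements precisely when it is Lebesgue null, and it is the whole set of maximal elements of a measure with no weak mode precisely when it is also co-analytic.
No singularities are needed: a bounded density always suffices.
Thus the mutually incomparable candidates for a mode can be comeagre, can have full Hausdorff dimension in every open set, and can fail to form a Borel set.

There are two difficulties.
The points of a general null set become visible at unrelated scales, whereas $\preceq_0$ compares two points at the same radius, so the scales must be synchronised.
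In addition, every point outside the prescribed set must be dominated by something.
For this we build into the measure a family of auxiliary points that encodes the complement of the set.

\paragraph{Outline of the paper.}
Section~\ref{sec:notation} fixes notation and Section~\ref{sec:related} describes earlier work.
Section~\ref{sec:main} states the classification and proves that its conditions are necessary.
The measures are constructed in Section~\ref{sec:finite} for finite dimension and in Section~\ref{sec:infinite} for infinite dimension.
Section~\ref{sec:closing} lists some remaining questions, and Appendix~\ref{sec:technical} contains the proofs of five supporting lemmas.

\section{Problem setting and notation}\label{sec:notation}

\subsection{Spaces and measures}

Throughout, $X\ne\{0\}$ is a real separable Banach space, $B_r(x)$ is a closed ball, measures are Borel, and $\N=\{1,2,\dots\}$.
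If $\dim X=n<\infty$, we regard $X$ as $\R^n$ with an arbitrary norm, write $\lambda$ for Lebesgue measure, and put
\[
\av_r f(x):=\frac{1}{\lambda(B_r(x))}\int_{B_r(x)}f\,\mathrm{d}\lambda .
\]
A Gaussian measure is \emph{non-degenerate} if it has full support.

Using separability, fix continuous functions $f_a\colon X\to[0,1]$, $a\in\N$, such that, for every $x\in X$ and $\delta>0$, some $f_a$ equals $1$ near $x$ and vanishes outside $B_\delta(x)$.
We also write $h_\ell:=1-1/(\ell+2)$.

\subsection{Order-theoretic concepts}

For a probability measure $\mu$ and $x,y\in\supp(\mu)$, \citet[Definition~5.1]{LS} set
\[
x\preceq_0 y\iff\limsup_{r\to0}\frac{\mu(B_r(x))}{\mu(B_r(y))}\le1 .
\]
Points outside the support lie below all points, and strictly below those of the support.
We write $x\prec_0y$ if $x\preceq_0y$ and $y\not\preceq_0x$.
A point $x$ is \emph{maximal} if there is no $y$ with $x\prec_0y$, and $\Max(\mu)$ is the set of maximal points.
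It is \emph{greatest}, or a \emph{weak mode}, if $y\preceq_0x$ for all $y$.
An \emph{antichain} is a set in which no two distinct points are comparable.
These notions are unchanged when $\mu$ is multiplied by a constant, so we construct finite measures and leave the normalisation implicit.

\subsection{Analytic sets}

A subset of $X$ is \emph{analytic} if it is empty or a continuous image of $\N^\N$, or equivalently if it is the projection of a Borel subset of $X\times X$.
It is \emph{co-analytic} if its complement is analytic.
All Borel sets are co-analytic, and every Cantor set contains a co-analytic set that is not Borel \citep[Section~14]{Kechris}.

We write $|v|$ for the length of a finite sequence $v$, and $w|\ell$ for the first $\ell$ terms of $w\in\N^\N$.
The following representation is classical \citep[cf.][Theorem~25.13]{Kechris}; its proof is recalled in the appendix.

\begin{lemma}\label{lem:scheme}
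Let $A\subseteq X$ be co-analytic.
There are closed sets $S_v$, indexed by the finite sequences in $\N$, with $S_\varnothing=X$, such that
\begin{enumerate}
\item $S_{v'}\subseteq S_v$ if $v'$ extends $v$;
\item $S_v\subseteq S_{v'}$ if $|v|=|v'|$ and $v\le v'$ term by term;
\item $x\notin A$ if and only if there is $w\in\N^\N$ with $x\in S_{w|\ell}$ for all $\ell$.
\end{enumerate}
\end{lemma}

By (b), the sequence $w$ in (c) can be replaced by any sequence that is at least as large in every term.

\section{Overview of related work}\label{sec:related}

Small-ball definitions of MAP estimators are due to \citet{DLSV} and \citet{HB}; we use the global form of the weak mode from \citet{AKLS}.
The order-theoretic formulation is that of \citet{LS}, who credit to I.~Klebanov the basic example of two incomparable maximal points.
Besides constructing their dense antichain, they point out in Remark~5.12 that Lebesgue's differentiation theorem limits the size of antichains, and they indicate how to transfer their example to Hilbert space.
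\citet{KLS} classify the possible definitions of a small-ball mode, separating them by examples in $\R$ and $\ell^2$.
We know of no earlier characterisation of the possible sets $\Max(\mu)$.

Continuity rules out all of this behaviour.
Every maximal element is greatest if $\mu$ has a continuous Lebesgue density on $\R^n$ \citep[Propositions~5.14 and~5.15]{LS}.
By the same propositions and the results of \citet{Lambley}, this is also true if $\mu$ has a continuous positive density with respect to a centred non-degenerate Gaussian measure.

Our theorem belongs to the tradition of prescribing exceptional sets in differentiation theory.
\citet{Zahorski} characterised the non-differentiability sets of continuous functions on $\R$, and \citet{Dyachkov} showed that every $F_{\sigma\delta}$ set of full measure in $\R^n$ is the Lebesgue set of a bounded function.
\citet{AC} study analytic sets as ranges of density functions in Cantor space.
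Those results concern the averages at one point at a time, while $\preceq_0$ concerns two points at a common radius.
Our way of grouping a cover into blocks of scales (Lemma~\ref{lem:cover}) is inspired by the decomposition of null sets into small sets of \citet{Bartoszynski}.

\section{Sets of maximal elements}\label{sec:main}

\subsection{Definition and main result}

\begin{definition}
If $\dim X<\infty$, a set $A\subseteq X$ is \emph{negligible} if it is Lebesgue null.
If $\dim X=\infty$, it is \emph{negligible} if there is a sequence of balls, with positive radii tending to zero, such that each point of $A$ lies in infinitely many of them.
\end{definition}

\begin{theorem}[Classification of sets of maximal elements]\label{thm:main}
For a subset $A$ of a separable Banach space $X$, the following are equivalent:
\begin{enumerate}
\item $A=\Max(\mu)$ for some probability measure $\mu$ with no weak mode;
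\item $A$ is co-analytic and negligible;
\item there is a probability measure $\mu$, equivalent to a non-degenerate Gaussian measure and with no weak mode, such that $\Max(\mu)=A$ and $A$ is an antichain.
\end{enumerate}
If $\dim X<\infty$, the measure in \textup{(c)} can be chosen to have a bounded Lebesgue density.
If $\dim X=\infty$, the words ``with no weak mode'' can be omitted from \textup{(a)}.
\end{theorem}

The implication (c)$\Rightarrow$(a) is trivial.
Proposition~\ref{prop:necessary} gives (a)$\Rightarrow$(b), and Theorems~\ref{thm:finite} and~\ref{thm:infinite} give (b)$\Rightarrow$(c).

\begin{corollary}
A subset of $X$ is contained in an antichain of maximal elements of some probability measure if and only if it is negligible.
\end{corollary}

\begin{proof}
Every negligible set lies in a negligible $G_\delta$ set; in infinite dimension, take the upper limit of the open balls with doubled radii.
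Theorem~\ref{thm:main} applies to this set.
Conversely, singletons are negligible, and a measure with two incomparable maximal elements has no greatest element.
\end{proof}

\begin{example}
Each of the following is exactly $\Max(\mu)$, and is an antichain, for a bounded density on $\R$:
the dyadic rationals in $(0,1)$;
the non-normal numbers, which are comeagre and have Hausdorff dimension $1$ in every interval;
and any non-Borel co-analytic subset of the middle-thirds Cantor set.
In infinite dimension one can take any $\sigma$-compact set, or a suitable dense $G_\delta$ set.
\end{example}

\subsection{Necessary conditions}

\begin{proposition}\label{prop:necessary}
For every probability measure $\mu$, the set $\Max(\mu)$ is co-analytic.
It is negligible unless $\dim X<\infty$ and $\mu$ has a weak mode.
\end{proposition}

\begin{proof}
The mass $\mu(B_r(x))$ is upper semicontinuous in $x$ and right-continuous in $r$.
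The limit defining $\preceq_0$ can therefore be taken along rational $r$, and $\prec_0$ is a Borel relation.
The complement of $\Max(\mu)$ is a projection of this relation.

Let $\dim X<\infty$ and write $\mu=\rho\lambda+\mu_s$ with $\mu_s$ singular.
The ratio $\mu(B_r(x))/\lambda(B_r(x))$ tends to $\rho(x)<\infty$ for $\lambda$-a.e.\ $x$, and to $\infty$ for $\mu_s$-a.e.\ $x$ \citep[Theorems~7.14 and~7.15]{Rudin}.
If $\Max(\mu)$ is not null, it contains a point $x$ at which the ratio has a finite limit $L$.
Maximality forces $\mu_s=0$ and $\rho\le L$ almost everywhere.
Hence $L>0$ and $\mu(B_r(y))\le L\lambda(B_r(y))$ for all $y$ and $r$, so $x$ is a weak mode.

Let $\dim X=\infty$, fix $y\in\supp(\mu)$, and let
\[
E_k:=\bigl\{x\bigm|\mu(B_{2^{-k}}(x))\ge\tfrac12\mu(B_{2^{-k-1}}(y))\bigr\}.
\]
A maximal point $x$ satisfies $\mu(B_r(x))\ge\frac12\mu(B_r(y))$ for arbitrarily small $r$, so it lies in infinitely many $E_k$.
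A maximal disjoint family of balls of radius $2^{-k}$ centred in $E_k$ is finite, and the doubled balls cover $E_k$.
Thus $\Max(\mu)$ is negligible.
\end{proof}

\section{Measures with a bounded Lebesgue density}\label{sec:finite}

In this section $\dim X=n<\infty$.
We prove a slightly stronger statement, which shows that the required measures are dense in total variation among the absolutely continuous ones.

\begin{theorem}\label{thm:finite}
Let $A$ be a co-analytic null set, let $\rho_*\colon X\to(0,1)$ be continuous and integrable, and let $\eps\in(0,1)$.
There is a Borel function $\rho\colon X\to(0,1)$ with $\lambda(\{\rho\ne\rho_*\})<\eps$ such that $\mu\propto\rho\lambda$ has no weak mode, $\Max(\mu)=A$, and $A$ is an antichain.
\end{theorem}

The idea is as follows.
The averages of $\rho$ will have upper limit $1$ at every point of $A$.
Any other point with this property will also have infinitely many \emph{dips}, which are ranges of radii on which its averages are about as small as any averages in that range.
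During such a dip, a fine pattern lifts a given point of $A$ above the competitor.
The points outside $A$ are dominated by the points of a tree, which dip less often.

\subsection{Scales and patterns}

The two lemmas below are proved in the appendix.

\begin{lemma}[A pattern that is positive at some radius]\label{lem:pattern}
There are a Borel function $p\colon X\to[-1,1]$ and $c\in(0,1)$ such that
\begin{enumerate}
\item $\sup_x|\av_rp(x)|\to0$ as $r\to\infty$;
\item for every $x$ there is $r\in[c,1]$ with $\av_rp(x)\ge c$.
\end{enumerate}
\end{lemma}

\begin{lemma}[A cover with separated scales]\label{lem:cover}
Let $A$ be null, and let $L_k\ge1$ and $\eta_k\in(0,1)$ be given for $k\in\N$.
There are radii $s_k\searrow0$, $k\ge0$, and sets $C_k$, $k\ge1$, such that, with $R_k:=L_ks_k$ and $V_k:=\{\dist(\cdot,C_k)<2R_k\}$,
\begin{enumerate}
\item each point of $A$ lies in infinitely many $C_k$;
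\item $R_k\le\eta_ks_{k-1}$ and $\lambda(V_k)\le\eta_k$;
\item $\av_r\one_{V_k}\le\eta_k$ everywhere, for all $r\ge s_{k-1}$.
\end{enumerate}
\end{lemma}

Apply Lemma~\ref{lem:cover} with
\[
m_k:=4^{-k},\qquad q_k:=16^k,\qquad L_k:=q_k^{2k+1},\qquad \eta_k:=100^{-k}\eps,
\]
and let $V:=\bigcup_kV_k$.
For $1\le a\le k$, define
\[
\sigma_{k,a}:=q_k^{2a-1}s_k,\qquad \tau_{k,a}:=q_k^{2a}s_k,\qquad T_k:=\tau_{k,k}=R_k/q_k,\qquad I_{k,a}:=[c\sigma_{k,a},\sigma_{k,a}].
\]
For large $k$, the interval $I_{k,a}$ lies in $[s_k,T_k]$, and for $r\in I_{k,a}$ we have $\tau_{k,b}\ge r$ exactly when $b\ge a$.
Put $\delta_a:=(c/8)^a$ and $\Delta_a:=\sum_{b>a}\delta_b$, so that $c\delta_a\ge7\Delta_a$, and define
\[
g_k(x):=1+\sum_{b=1}^k\delta_bf_b(x)\,p(x/\sigma_{k,b})\in[\tfrac67,\tfrac87].
\]
In what follows, points and the index $a$ are fixed, and error terms refer to $k\to\infty$, uniformly over the stated radii.

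\begin{lemma}\label{lem:g}
Let $x\in X$.
\begin{enumerate}
\item For $r\le R_k$, $\av_rg_k(x)\le1+\sum_{b\le k,\ \tau_{k,b}\ge r}\delta_bf_b(x)+o(1)$.
\item If $f_a(x)=1$, there are $r_k\in I_{k,a}$ with $\av_{r_k}g_k(x)\ge1+6\Delta_a-o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity of the $f_b$ and summability of the $\delta_b$,
\[
\av_rg_k(x)=1+\sum_{b\le k}\delta_bf_b(x)\av_{r/\sigma_{k,b}}p(x/\sigma_{k,b})+o(1).
\]
The terms with $\tau_{k,b}<r$ have $r/\sigma_{k,b}>q_k$, so their sum is $o(1)$ by Lemma~\ref{lem:pattern}(a).
This gives (a).
For (b), use Lemma~\ref{lem:pattern}(b) to choose $r_k\in I_{k,a}$ for which the $a$th term is at least $c\delta_a$.
The terms with $b<a$ sum to $o(1)$, and those with $b>a$ sum to at least $-\Delta_a$.
\end{proof}

\subsection{A tree encoding the complement}

The maximal inequality states that $\lambda(\{\sup_r\av_r\one_E>t\})\le C\lambda(E)/t$.
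Since $\sum_k16^k\eta_k<\infty$, it provides a compact set $K$ of positive measure on which
\[
\sup_{r>0}\av_r\one_{V_k}\le3^{-n}16^{-k}\quad\text{for all }k.
\]
If $\dist(y,V_k)\le R_k$, then $V_k\cap B_{6R_k}(y)$ contains an open ball of radius $2R_k$, and so $y\notin K$.
Consequently $K\cap V=\varnothing$ and
\begin{equation}\label{eq:K}
\av_r\one_V(y)\le\sum_{j>k}16^{-j}=o(m_k)\qquad\text{for }y\in K,\ r\le R_k.
\end{equation}
Let $K^*$ consist of the density points of $K$; each of them is also a density point of $K^*$.

We construct a tree whose \emph{nodes} $v$ are finite increasing sequences in $\N$, together with points $z_v\in K^*$.
For $v\ne\varnothing$, let $k(v)$ be the last term of $v$.
Choose any $z_\varnothing\in K^*$, and choose $k(\varnothing)$ so large that $D_\varnothing:=B_{2s_{k(\varnothing)}}(z_\varnothing)$ has measure less than $\eps/2$.
Given a node $v$, there is $j(v)>k(v)$ such that, for every $j\ge j(v)$, we can choose $z_{vj}\in K^*$ with
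\[
2R_j\le\norm{z_{vj}-z_v}\le3R_j .
\]
The sequences $vj$, $j\ge j(v)$, are the children of $v$, and we put $D_{vj}:=B_{T_j}(z_{vj})$.
As $R_j\le s_{j-1}/100$, the larger balls $B_{R_j}(z_{vj})$ are pairwise disjoint and lie in $B_{4R_{k(v)+1}}(z_v)\subseteq B_{s_{k(v)}}(z_v)$.

A \emph{branch} is a sequence $w\in\N^\N$ all of whose initial segments are nodes.
Every infinite subset of $\N$ contains branches that grow as fast as we please.
For a branch $w$, the limit $z_w:=\lim_\ell z_{w|\ell}$ exists, and $\norm{z_w-z_{w|\ell}}\le4R_{w_{\ell+1}}$.

Let $W$ be the set of all the points $z_v$ and $z_w$.
Viewed as subsets of $\N$, the nodes and branches form a closed subset of $\{0,1\}^\N$, and two of them that agree on $\{1,\dots,k\}$ give points at distance at most $8R_{k+1}$.
Hence $W$ is a compact subset of $K$.
Only finitely many nodes have a given value of $k(v)$, so each $x\notin W$ has a neighbourhood that meets only finitely many $D_v$.

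Take the sets $S_v$ of Lemma~\ref{lem:scheme}, and put $\beta_b(v):=\sup_{S_v}f_b$, with $\sup\varnothing:=0$.
Let $\psi_\varnothing:=1$, and for a node $v\ne\varnothing$ with $k=k(v)$ let
\[
\psi_v(x):=
\begin{cases}
m_k\Bigl(1+\sum_{b\le k,\ \tau_{k,b}\ge\norm{x}}\delta_b\beta_b(v)\Bigr),&2s_k<\norm{x}\le T_k,\\
1,&\text{otherwise.}
\end{cases}
\]
The function $\Psi_v(r):=\av_r\psi_v(0)$ satisfies $\Psi_v(T_k)\to0$ as $k\to\infty$, and
\begin{align}
\Psi_v(r)&\ge m_k\Bigl(1+\sum_{b\le k,\ \tau_{k,b}\ge r}\delta_b\beta_b(v)\Bigr)&&\text{for all }r>0,\label{eq:Psi-lower}\\
\Psi_v(r)&\le m_k\bigl(1+\Delta_a+o(1)\bigr)&&\text{if }\beta_a(v)=0\text{ and }r\in I_{k,a}.\label{eq:Psi-upper}
\end{align}
Indeed, the bound in \eqref{eq:Psi-lower} holds for $\psi_v$ pointwise on $B_r(0)$.
For \eqref{eq:Psi-upper}, we have $\psi_v\le m_k(1+\Delta_a)$ on $B_r(0)$ except on the ball of radius $2\sigma_{k,a}/q_k$, whose relative volume is $O(1/q_k)=o(m_k)$.

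Define an initial density by
\[
\rho_0:=\rho_*\ \text{ outside }D_\varnothing,\qquad
\rho_0:=h_{|v|}\,\psi_v(\cdot-z_v)\ \text{ on }D_v\setminus\bigcup_jD_{vj},
\]
and $\rho_0:=\frac12$ at the remaining points, which are the $z_w$.
Near any $x\notin W$, the function $\rho_0$ is bounded away from $0$ and from $1$.

\subsection{The density and its averages}

We now overwrite $\rho_0$ successively on $V_1,V_2,\dots$, sometimes with a dip and sometimes with a value near $1$.
The choice is made by a slowly varying counter, so that no point can stay on the boundary between the two cases.
Let
\[
\chi_k:=\max\{0,1-\dist(\cdot,C_k)/R_k\},\qquad \theta_k:=\sum_{j<k}\chi_j,\qquad G:=\Bigl\{\sum_k\chi_k=\infty\Bigr\}.
\]
Then $A\subseteq G\subseteq V$, so $G\cap W=\varnothing$.
For $k\ge2$, the function $\theta_k$ has Lipschitz constant at most $2/R_{k-1}$, whence
\begin{equation}\label{eq:counter}
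|\theta_k-\theta_k(x)|<\tfrac12\quad\text{on }B_{s_{k-1}}(x).
\end{equation}
Define
\[
\rho_k:=
\begin{cases}
\rho_{k-1}&\text{outside }V_k,\\
m_kg_k&\text{on }V_k\text{, where }\lfloor\theta_k/2\rfloor\text{ is even},\\
1-1/\theta_k&\text{on }V_k\text{, where }\lfloor\theta_k/2\rfloor\text{ is odd}.
\end{cases}
\]
The values in the last line are at least $\frac12$.
Outside the null set $\limsup_kV_k$ the sequence $\rho_k$ is eventually constant; let $\rho$ be its limit there, and let $\rho:=\frac12$ elsewhere.
Then $0<\rho<1$, and $\rho=\rho_*$ outside $V\cup D_\varnothing$, a set of measure less than $\eps$.
By Lemma~\ref{lem:cover}(c),
\begin{equation}\label{eq:later}
|\av_r\rho-\av_r\rho_k|\le\sum_{j>k}\eta_j=o(m_k)\qquad\text{everywhere, for }r\ge s_k.
\end{equation}

\begin{lemma}[Averages outside $W$]\label{lem:off}
Let $x\notin W$.
\begin{enumerate}
\item For $s_k\le r\le R_k$, $\av_r\rho(x)\ge m_k(\av_rg_k(x)-o(1))$.
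\item If $x\notin G$, then $\limsup_{r\to0}\av_r\rho(x)<1$.
\item If $x\in G$, then $\limsup_{r\to0}\av_r\rho(x)=1$, and there is an infinite set $J(x)\subseteq\N$ such that
\[
\av_r\rho(x)=m_k(\av_rg_k(x)+o(1))\qquad\text{for }k\in J(x),\ s_k\le r\le R_k.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Each value of $\rho_k$ is a value of $\rho_0$, is at least $\frac12$, or is a value of $m_jg_j$ with $j\le k$.
Since $m_jg_j\ge m_kg_k$ for $j\le k$, we have $\rho_k\ge m_kg_k$ on $B_{R_k}(x)$ for large $k$.
Now use \eqref{eq:later}.

(b) Let $\theta:=\sum_k\chi_k(x)$ and $s_k\le r\le s_{k-1}$.
By \eqref{eq:counter}, $\rho_k\le\max\{\rho_0,1-1/(\theta+2)\}$ on $B_r(x)$.
Now use \eqref{eq:later} again.

(c) Given $i\in\N$, let $k$ be the last index with $\theta_k(x)<2i+\frac32$.
Then $\chi_k(x)>0$ and $\theta_k(x)\ge2i+\frac12$.
Hence $B_{R_k}(x)\subseteq V_k$, and $\lfloor\theta_k/2\rfloor=i$ on this ball by \eqref{eq:counter}.
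So on this ball $\rho_k\ge1-1/(2i)$ if $i$ is odd, and $\rho_k=m_kg_k$ if $i$ is even.
Since $k\to\infty$ as $i\to\infty$, both claims follow from \eqref{eq:later}.
\end{proof}

\begin{lemma}[Averages on $W$]\label{lem:on}
For a node $v$, $\av_r\rho(z_v)\to h_{|v|}$ as $r\to0$.
For a branch $w$, with $k=w_\ell$ and $k'=w_{\ell+1}$,
\begin{align}
\av_r\rho(z_w)&=(1+o(1))\,\Psi_{w|\ell}(r)&&\text{for }s_k\le r\le R_k,\label{eq:dip}\\
\av_r\rho(z_w)&=1-o(1)&&\text{for }R_{k'}\le r\le s_k.\label{eq:high}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:K} and the bound $\Psi_{w|\ell}\ge m_k$, we may replace $\rho$ by $\rho_0$.
On $B_{2s_{k(v)}}(z_v)$, we have $\rho_0=h_{|v|}$ outside the balls $D_{vj}$.
If $D_{vj}$ meets $B_r(z_v)$, then $R_j\le r$, and so its relative volume is at most $q_j^{-n}$.
Only large $j$ occur when $r$ is small, which proves the first claim.

Now let $v=w|\ell$ and $R_{k'}\le r\le s_k$.
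Then $B_r(z_w)\subseteq B_{2s_k}(z_v)$, and again $R_j\le r$ whenever $D_{vj}$ meets $B_r(z_w)$.
This is clear for $j\ge k'$, and for $j<k'$ it follows from $\dist(z_w,D_{vj})\ge2R_j-T_j-4R_{k'}\ge R_j$.
Thus $\av_r\rho_0(z_w)\ge h_\ell-\sum_{j>k}q_j^{-n}$, which gives \eqref{eq:high}.

Finally, on $B_{R_k}(z_v)\setminus B_{4R_{k+1}}(z_v)$ we have
\[
h_{\ell-1}\,\psi_v(\cdot-z_v)\le\rho_0\le\psi_v(\cdot-z_v).
\]
For $r\ge s_k$, the excluded ball and the symmetric difference of $B_r(z_w)$ and $B_r(z_v)$ have relative volume $O(R_{k+1}/s_k)=o(m_k)$.
This gives \eqref{eq:dip}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The measure has full support, and ratios of ball masses are ratios of averages of $\rho$.
Call $x$ \emph{low} if $\limsup_{r\to0}\av_r\rho(x)<1$.
By Lemmas~\ref{lem:off} and~\ref{lem:on}, every point is low, lies in $G$, or equals $z_w$ for a branch $w$.

\smallskip\emph{Step 1: no point outside $A$ is maximal.}
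A low point lies strictly below $z_v$ when $|v|$ is large.

Given a branch $w$, choose a branch $w'$ that is a subsequence of $w$ and omits infinitely many of its terms.
If $w'_{\ell'}=w_\ell=k$, then $S_{w|\ell}\subseteq S_{w|\ell'}\subseteq S_{w'|\ell'}$ by Lemma~\ref{lem:scheme}, so $\Psi_{w|\ell}\le\Psi_{w'|\ell'}$.
We compare the two points using \eqref{eq:dip} on these intervals $[s_k,R_k]$, and using \eqref{eq:high} for $w'$ together with $\rho<1$ at all other radii.
This gives $z_w\preceq_0z_{w'}$.
At the radii $T_k$ with $k$ an omitted term, the averages tend to $0$ at $z_w$ and to $1$ at $z_{w'}$.
Hence $z_w\prec_0z_{w'}$.

If $x\in G\setminus A$, choose a branch $w$ with terms in $J(x)$, growing so fast that $x\in S_{w|\ell}$ for all $\ell$.
Then $f_b(x)\le\beta_b(w|\ell)$ for all $b$ and $\ell$.
For $k=w_\ell$ and $s_k\le r\le R_k$, Lemmas~\ref{lem:off}(c) and~\ref{lem:g}(a) and the bound \eqref{eq:Psi-lower} give
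\[
\av_r\rho(x)\le(1+o(1))\,\Psi_{w|\ell}(r).
\]
By \eqref{eq:dip} and \eqref{eq:high}, $x\preceq_0z_w\prec_0z_{w'}$.

\smallskip\emph{Step 2: if $x\in A$ and $y\ne x$, then $x\not\preceq_0y$.}
If $y$ is low, this follows from Lemma~\ref{lem:off}(c).
Otherwise, we claim that there is $a$ with $f_a(x)=1$ such that, along an infinite set of $k$,
\begin{equation}\label{eq:competitor}
\av_r\rho(y)\le m_k(1+\Delta_a+o(1))\qquad\text{for all }r\in I_{k,a}.
\end{equation}
If $y\in G$, take $a$ with $f_a(x)=1$ and $f_a(y)=0$, and apply Lemmas~\ref{lem:off}(c) and~\ref{lem:g}(a) along $J(y)$.
If $y=z_w$, then $x\notin S_{w|\ell}$ for some $\ell$, because $x\in A$.
Take $a$ with $f_a(x)=1$ and $f_a=0$ on this closed set, and apply \eqref{eq:dip} and \eqref{eq:Psi-upper} along the terms of $w$.
This proves the claim.

By Lemmas~\ref{lem:off}(a) and~\ref{lem:g}(b), for \emph{every} large $k$ there is $r_k\in I_{k,a}$ with $\av_{r_k}\rho(x)\ge m_k(1+6\Delta_a-o(1))$.
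Together with \eqref{eq:competitor}, this yields
\[
\limsup_{r\to0}\frac{\mu(B_r(x))}{\mu(B_r(y))}\ge\frac{1+6\Delta_a}{1+\Delta_a}>1 .
\]

\smallskip\emph{Step 3: conclusion.}
Steps 1 and 2 show that $\Max(\mu)=A$ and that $A$ is an antichain.
A weak mode would belong to $A$.
However, the averages have lower limit $0$ at each point of $A$ and limit $\frac12$ at $z_\varnothing$, so there is no weak mode.
\end{proof}

Since $\rho>0$, the measure $\mu$ is equivalent to the standard Gaussian measure, as Theorem~\ref{thm:main}(c) requires.

\subsection{The need for dips}

As recalled in Section~\ref{sec:related}, the density in Theorem~\ref{thm:finite} cannot be continuous if $A\ne\varnothing$.
In general it cannot be locally bounded away from zero either.

\begin{proposition}
Suppose that $\mu$ has a bounded density $\rho$ that is bounded away from zero on a non-empty open set $U$.
Then no antichain of maximal elements is comeagre in $U$.
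\end{proposition}

\begin{proof}
Suppose that such an antichain contains $\bigcap_jO_j$, where each $O_j$ is a dense open subset of $U$.
Let $M$ be the essential supremum of $\rho$.
Comparison with Lebesgue points shows that the averages at a maximal point have upper limit $M$.
So $\rho$ has essential supremum $M$ on every non-empty open $O\subseteq U$.
For such $O$, let $m(O)$ be the essential infimum of $\rho$ on $O$, and let $m^*(O):=\sup_{O'\subseteq O}m(O')$, over non-empty open $O'$.

There are $m>0$ and disjoint non-empty open sets $U_1,U_2\subseteq U$ with $m^*(U_1)\le m\le m^*(O)$ for all $O\subseteq U_2$.
If $m^*$ is constant, any disjoint pair will do.
Otherwise, choose $U_1$ and $U_2$ with $m^*(U_1)<m(U_2)=:m$.
It follows that the following sets are dense in $U_1$ and $U_2$ respectively:
the set $X_j$ of Lebesgue points in $U_1\cap O_j$ with value at most $m+1/j$;
and the set $Y_j$ of Lebesgue points in $U_2\cap O_j$ with value at least $M-1/j$ near which $\rho\ge m-1/j$ almost everywhere.

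Start with $x_1\in X_1$ and $y_1\in Y_1$, and choose $r_j$, $y_{j+1}\in Y_{j+1}$, $r_j'$ and $x_{j+1}\in X_{j+1}$ in this order, with $r_1>r_1'>r_2>\cdots\to0$.
Take $r_j$ so small that $\av_r\rho(x_j)\le m+2/j$ for $r\le r_j$, and $\rho\ge m-1/j$ almost everywhere on $B_{2r_j}(y_j)$.
Take $r_j'$ so small that $\av_r\rho(y_{j+1})\ge M-2/j$ for $r\le r_j'$.
By density, the steps can be made so short that the limits $x\in U_1$ and $y\in U_2$ exist, lie in every $O_j$, and satisfy $\norm{x-x_j}\le r_j'/j$ and $\norm{y-y_j}\le r_j/j$.

For $r_j'\le r\le r_j$, the average at $x$ is at most $m+o(1)$ and that at $y$ is at least $m-o(1)$.
For $r_{j+1}\le r\le r_j'$, the average at $x$ is at most $M$ and that at $y$ is at least $M-o(1)$.
Hence $x\preceq_0y$, which is a contradiction.
\end{proof}

\section{Reweighted Gaussian measures in infinite dimension}\label{sec:infinite}

\begin{theorem}\label{thm:infinite}
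Let $\dim X=\infty$ and let $A\subseteq X$ be co-analytic and negligible.
There is a probability measure $\mu$, equivalent to a centred non-degenerate Gaussian measure, such that $\mu$ has no weak mode, $\Max(\mu)=A$, and $A$ is an antichain.
\end{theorem}

In infinite dimension, mass can be spread so thinly that it disappears from view below a chosen radius.
This makes incomparability easier to obtain.
On the other hand, there is no common upper level like the value $1$ in Section~\ref{sec:finite}, so the tree must copy the ball masses of each point that it is to dominate.
The symbols $R_k$, $s_k$, $q_k$, $J(x)$ and $W$ are defined afresh below.

\subsection{Scales and masses}

We use two lemmas, again proved in the appendix.

\begin{lemma}[Thinly spread measures]\label{lem:spread}
Let $\phi\colon(0,\infty)\to(0,\infty)$ be non-decreasing and let $Z\subseteq X$ be countable.
There is a centred non-degenerate Gaussian measure $\gamma$, whose Cameron--Martin space contains $Z$, with $\sup_x\gamma(B_r(x))=o(\phi(r))$ as $r\to0$.
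Moreover, for each $t>0$ there is a probability measure $\kappa_t\ll\gamma$, supported in $B_t(0)$, with
\[
\kappa_t(B_r(x))\le\phi(r)\qquad\text{for all }x\in X,\ r\le t/16.
\]
\end{lemma}

\begin{lemma}[Almost equidistant sets]\label{lem:equidistant}
Let $t,\eps>0$, $N\in\N$ and $d_0,\dots,d_p>t$, and let $Z\subseteq X$ be finite.
There are a set $U\subseteq B_t(0)$ of $N$ points, with mutual distances greater than $t/2$ and with $\dist(U,Z)>t/4$, and points $l_0,\dots,l_p$ such that $\bigl|\norm{l_i-u}-d_i\bigr|\le\eps$ for all $i$ and all $u\in U$.
\end{lemma}

Fix a sequence of balls showing that $A$ is negligible.
We choose radii $R_k$ recursively, writing
\[
r_{k,a}:=100^{-a}R_k\quad(1\le a\le k),\qquad s_k:=100^{-k-1}R_k,\qquad s_0:=\infty.
\]
Start with $R_1:=1$, $R_2:=10^{-4}s_1$ and $b_0:=1$.
Given $R_1,\dots,R_{k+1}$ and $b_{k-1}$, proceed as follows.
\begin{enumerate}[label=(\roman*)]
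\item Let $F_k$ be the finite set of centres of the covering balls with radius in $(s_{k+1},s_k]$.
Put $q_k:=2k(\#F_k+1)$, and choose $H_k\in\N$ with $(1+1/k)^{H_k}\ge q_k^{k+1}$.
\item Put $\eps_k:=(R_k-s_k)/p_k$ and $t_{k,i}:=s_k+i\eps_k$, where $p_k\in\N$ is so large that $\eps_k\le s_k/2$ and at least $H_k+2$ of the $t_{k,i}$ lie in $[R_k/4,R_k/2]$.
\item Put $N_k:=\prod_{i\le k}2(H_i+1)^{p_i}$, and choose $M_k>0$ with $k(k+2)N_kM_k\le2^{-k}b_{k-1}/k$.
Put $m_{k,a}:=M_kq_k^{-a}$ and $b_k:=M_kq_k^{-k-1}$.
\item Put $R_{k+2}:=10^{-4}\min\{s_{k+1},\eps_k\}$.
\end{enumerate}
For $x\in A$, the set $J(x):=\{k\mid\dist(x,F_k)\le s_k\}$ is infinite.

Fix vectors $e_j$ with $\norm{e_j}=100j$, $j\in\N$.
Lemma~\ref{lem:equidistant} gives, successively for $k\ge0$, sets $U_k\subseteq B_{20R_{k+1}}(0)$ of $N_{k+1}$ points, with mutual distances greater than $10R_{k+1}$, such that
\begin{equation}\label{eq:avoid}
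\dist(e_j+U_0+\dots+U_k,\,F_{k+1})>5R_{k+1}\qquad\text{for }j\le k+1.
\end{equation}
For $k\ge1$, it also gives points $l_{k,i}$, $0\le i\le p_k$, with
\begin{equation}\label{eq:equidistant}
\bigl|\norm{l_{k,i}-u}-(t_{k,i}-\eps_k/2)\bigr|\le\eps_k/10\qquad\text{for all }u\in U_k.
\end{equation}
Apply Lemma~\ref{lem:spread} with $\phi(r):=b_k/k$ for $s_k<r\le s_{k-1}$, and with $Z$ containing all the $F_k$, $U_k$, $l_{k,i}$ and $e_j$.
Define
\[
\mu_k:=\sum_{a=1}^k m_{k,a}\sum_{z\in F_k}f_a(z)\,\kappa_{r_{k,a}}(\cdot-z).
\]
This measure has mass at most $M_k/k$ and is supported within $R_k/100$ of $F_k$.
It has the following three properties.

First, uniformly in $x\in X$,
\begin{equation}\label{eq:other}
\gamma(B_r(x))+\sum_{i\ne k}\mu_i(B_r(x))=o(b_k)\qquad\text{for }s_k<r\le s_{k-1}.
\end{equation}
Indeed, the terms with $i<k$ are at most $M_i\phi(r)$, and those with $i>k$ have total mass at most $b_k/k$.

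Second, if $x\in A$ and $f_a=1$ near $x$, then
\begin{equation}\label{eq:seen}
\mu_k(B_{2r_{k,a}}(x))\ge m_{k,a}\ge kb_k\qquad\text{for all large }k\in J(x).
\end{equation}

Third, for any $z\in X$ and $a\le k$,
\begin{equation}\label{eq:unseen}
f_a=0\text{ on }B_{4r_{k,a}}(z)\implies\mu_k(B_{3r_{k,a}}(z))\le2m_{k,a}/k.
\end{equation}
Here the summands with index less than $a$ contribute at most $\phi(3r_{k,a})=b_k/k$, the $a$th contributes nothing, and the later ones have total mass at most $m_{k,a}/k$.

\subsection{A tree that copies ball masses}

For $z\in X$ and $0\le i<p_k$, let $P_{k,i}(z)$ be the least number of the form $b_k(1+1/k)^h$, $h\in\{0,\dots,H_k\}$, that is at least $\mu_k(B_{t_{k,i+1}}(z))$.
It is non-decreasing in $i$, and
\begin{equation}\label{eq:profile}
P_{k,i}(z)\le\max\bigl\{b_k,\,(1+1/k)\,\mu_k(B_{t_{k,i+1}}(z))\bigr\}\le2M_k.
\end{equation}
Write $P_k(z)$ for the vector of these numbers, and take the sets $S_v$ of Lemma~\ref{lem:scheme}.

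A \emph{node of level $k$} is a tuple $(P_1(z),\dots,P_k(z);v)$, where $v$ is a possibly empty increasing sequence in $\{1,\dots,k\}$ and $z\in S_v$.
We say that $z$ \emph{realises} the node.
Its parent is obtained by deleting $P_k(z)$, and deleting $k$ from $v$ if it occurs.
There is one node of level $0$, there are at most $N_k$ of level $k$, and every node has a child.

Place the root at $0$.
If a node of level $k$ is at $c$, place its children at distinct points of $c+U_k$.
The positions along each infinite branch converge, and the limits form a non-empty compact set $W$.

Fix $j\in\N$.
To each node of level $k\ge j$, with position $c$ and entries $P_{k,i}$ and $v$, attach \emph{bumps}: these are multiples of $\kappa_{\eps_k/10}$, translated to the points $c+l_{k,i}$, with masses
\[
h_{|v|}(P_{k,i}-P_{k,i-1})\quad\text{for }0\le i<p_k,\qquad\quad jM_k\quad\text{for }i=p_k,
\]
where $P_{k,-1}:=0$.
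Let $\nu_j$ be the sum of these bumps, and define
\[
\mu:=\gamma+\sum_k\mu_k+\sum_j\nu_j(\cdot-e_j),\qquad W^*:=\bigcup_j(W+e_j).
\]
By (iii), the bumps of level greater than $k$, over all $j$, have total mass at most $b_k/k$.
So $\mu$ is finite.
All the translations used lie in the Cameron--Martin space of $\gamma$, so $\mu$ is equivalent to $\gamma$ and has full support.

\begin{lemma}\label{lem:masses}
The set $W^*$ is disjoint from $A$, and the following hold.
\begin{enumerate}
\item If $x\notin W^*$, then $\mu(B_r(x))=\mu_k(B_r(x))+o(b_k)$ for $s_k<r\le s_{k-1}$.
\item If $y\in W$, then $\mu(B_r(y+e_j))\sim\nu_j(B_r(y))$ as $r\to0$.
If the level-$k$ node on the branch of $y$ has entries $P_{k,i}$ and $v_k$, then
\begin{align*}
\nu_j(B_{t_{k,i}}(y))&=h_{|v_k|}P_{k,i}+o(b_k)\qquad(0\le i<p_k),\\
\nu_j(B_{R_k}(y))&=h_{|v_k|}P_{k,p_k-1}+jM_k+o(b_k).
\end{align*}
\end{enumerate}
\end{lemma}

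\begin{proof}
Let $y\in W$, and let $c$ be the position of its level-$k$ node.
Then $\norm{y-c}\le R_k/100$, and $y$ is within $40R_{k+2}\le\eps_k/10$ of $c+U_k$.
By \eqref{eq:equidistant}, every point of the $i$th bump of this node is at a distance from $y$ lying in $(t_{k,i-1},t_{k,i})$.
In particular, the bumps of a level-$k$ node and of its descendants lie within $2R_k$ of its position.

The ball $B_{R_k}(y)$ misses the bumps of the ancestors of level $i<k$, which are farther than $s_i/2$ from $y$.
It also misses the bumps of any subtree that leaves the branch at a level $i\le k$, which are farther than $7R_i$.
The bumps of level greater than $k$ have mass $o(b_k)$.
This proves the two formulae in (b).

By \eqref{eq:avoid}, $\dist(y+e_j,F_k)>4R_k$ for $k\ge j$.
So $y+e_j\notin A$, and $\mu_k(B_{R_k}(y+e_j))=0$.
For $r\ge R_k$ we have $\mu_k(X)\le M_k/k\le\nu_j(B_r(y))/k$, and for $r>s_k$ we have $\nu_j(B_r(y))\ge b_k/2$.
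The translated measures $\nu_{j'}(\cdot-e_{j'})$, $j'\ne j$, vanish near $y+e_j$.
The first assertion of (b) now follows from \eqref{eq:other}.

Finally, $W^*$ is closed, and the finitely many translated bumps of level $k$ lie within $R_k$ of it.
A point $x\notin W^*$ therefore has a neighbourhood meeting only finitely many of them.
They contribute $O(\phi(r))$ to $\mu(B_r(x))$, and (a) follows from \eqref{eq:other}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
\emph{Step 1: no point outside $A$ is maximal.}
Let $y\in W$.
For small $r$, we have $\nu_j(B_r(y))\le\nu_{j+1}(B_r(y))$.
At $r=R_k$, the ratio of the larger mass to the smaller is at least $(j+3)/(j+2)-o(1)$, by Lemma~\ref{lem:masses}(b) and \eqref{eq:profile}.
Hence $y+e_j\prec_0y+e_{j+1}$.

Let $z\notin A\cup W^*$, and choose an increasing sequence $w$ with $z\in S_{w|\ell}$ for all $\ell$.
Let $v_k$ list the terms of $w$ that are at most $k$.
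The nodes $(P_1(z),\dots,P_k(z);v_k)$ form a branch; let $y$ be its limit.
Then $h_{|v_k|}\to1$ and
\[
\nu_1(B_r(y))\ge h_{|v_k|}\max\{b_k,\mu_k(B_r(z))\}\qquad\text{for }s_k<r\le s_{k-1}.
\]
For $t_{k,i}\le r\le t_{k,i+1}\le R_k$ this follows from the definition of $P_{k,i}(z)$, and for $r\ge R_k$ it follows from the bump of mass $M_k$.
By Lemma~\ref{lem:masses}, $z\preceq_0y+e_1\prec_0y+e_2$.

\smallskip\emph{Step 2: if $x\in A$ and $x'\ne x$, then $x\not\preceq_0x'$.}
Suppose that $x\preceq_0x'$.
If $x'\notin W^*$, choose $a$ with $f_a=1$ near $x$ and $f_a=0$ near $x'$.
Then \eqref{eq:seen}, \eqref{eq:unseen} and Lemma~\ref{lem:masses}(a) give a contradiction at the radii $2r_{k,a}$, $k\in J(x)$.

So $x'=y+e_j$ with $y\in W$.
Let the level-$k$ node on the branch of $y$ have entries $P_{k,i}$ and $v_k$, and let $z_k$ realise it.
We claim that $z_k\to x$ along $J(x)$.
Given $\delta>0$, choose $a$ such that $f_a=1$ near $x$ and $f_a=0$ outside $B_\delta(x)$.
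Let $t_{k,i}$ be the first grid point that is at least $2r_{k,a}$, so that $t_{k,i+1}\le3r_{k,a}$.
If $k$ is large and $\norm{z_k-x}>2\delta$, then \eqref{eq:unseen} and \eqref{eq:profile} give $P_{k,i}\le4m_{k,a}/k$.
Lemma~\ref{lem:masses}(b) then gives $\mu(B_{2r_{k,a}}(x'))=o(m_{k,a})$.
By \eqref{eq:seen} and $x\preceq_0x'$, this can happen for only finitely many $k\in J(x)$, which proves the claim.

The point $z_{k'}$ realises the level-$k$ node for every $k'\ge k$.
Since $S_{v_k}$ is closed, the claim shows that $x\in S_{v_k}$ for all $k$.
As $x\in A$, Lemma~\ref{lem:scheme}(c) implies that the lengths $|v_k|$ are bounded.
Thus $h_{|v_k|}\le h$ for some $h<1$.

Let $k\in J(x)$ be large.
The non-decreasing sequence $(P_{k,i})_i$ takes at most $H_k+1$ values.
By (ii), there is $i$ with $t:=t_{k,i}\in[R_k/4,R_k/2]$ and $P_{k,i}=P_{k,i-1}$.
Apply \eqref{eq:profile}, with index $i-1$, to $z_{k'}$ and let $k'\to\infty$ in $J(x)$.
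Upper semicontinuity of the mass of a closed ball gives
\[
P_{k,i}\le\max\{b_k,\,(1+1/k)\,\mu_k(B_t(x))\}.
\]
By \eqref{eq:seen}, $\mu_k(B_t(x))\ge b_k$.
Lemma~\ref{lem:masses}(b) now yields $\mu(B_t(x'))\le(h+o(1))\,\mu(B_t(x))$, which contradicts $x\preceq_0x'$.

\smallskip\emph{Step 3: conclusion.}
We have shown that $\Max(\mu)=A$ and that $A$ is an antichain.
For $x\in A$ and $y\in W$, we have $\mu(B_{R_k}(x))=o(M_k)$ and $\mu(B_{R_k}(y+e_1))\ge M_k$.
So no point of $A$ is greatest, and there is no weak mode.
\end{proof}

\section{Closing remarks}\label{sec:closing}

Theorem~\ref{thm:main} bears on the suggestion that maximal elements might serve as modes.
When there is no weak mode, the set of maximal elements is negligible and co-analytic, and nothing more can be said about it in general.
This remains so for bounded densities on $\R^n$ and for measurable reweightings of Gaussian measures.
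The continuity assumptions in the positive results of \citet{LS} and \citet{Lambley} therefore cannot simply be dropped.

Two questions are not settled here.
In infinite dimension our Gaussian measure depends on the set $A$, and it would be useful to know which sets arise for a fixed Gaussian prior.
In finite dimension we have not characterised the sets of weak modes that have positive measure, which by Proposition~\ref{prop:necessary} are the only other possibilities for $\Max(\mu)$.

\appendix
\section{Technical supporting results}\label{sec:technical}

\subsection{Analytic sets}

\begin{proof}[Proof of Lemma~\ref{lem:scheme}]
If $A=X$, take $S_v=\varnothing$ for $v\ne\varnothing$.
Otherwise, let $f\colon\N^\N\to X\setminus A$ be a continuous surjection.
For $v\ne\varnothing$, let $S_v$ be the closure of $f(\{\alpha\mid\alpha_i\le v_i\text{ for }i\le|v|\})$.
Properties (a) and (b), and the forward implication in (c), are immediate.
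Suppose that $x\in S_{w|\ell}$ for all $\ell$.
Choose $\alpha^\ell$ with $\alpha^\ell_i\le w_i$ for $i\le\ell$ and $\norm{f(\alpha^\ell)-x}<1/\ell$.
By a diagonal argument, a subsequence converges to some $\alpha\in\N^\N$, and $x=f(\alpha)\notin A$.
\end{proof}

\subsection{Patterns and covers in finite dimension}

\begin{proof}[Proof of Lemma~\ref{lem:pattern}]
Take $T$ so large that the non-zero points of $T\mathbb{Z}^n$ have norm at least $1$.
Let $\Lambda$ be maximal among the $T\mathbb{Z}^n$-periodic sets with mutual distances at least $1$.
The open unit balls centred in $\Lambda$ cover $X$, and by connectedness some two of them overlap.
Hence $\omega>1$, where $\omega$ is $\lambda(B_1(0))$ times the mean number of points of $\Lambda$ per unit volume.

Choose $\beta\in(0,\frac12)$ with $(1-2\beta)^{-n}<\omega$.
The closed set $E:=\Lambda+B_\beta(0)$ is a disjoint union of balls and has mean density $\omega\beta^n$.
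The function $p:=\omega\beta^n-\one_E$ is periodic with mean zero and $|p|\le1$, which gives (a).

If $x\notin E$, then $\av_rp(x)>0$ for small $r$.
If $x\in E$ and $r=1-2\beta$, then, up to a null set, $B_r(x)$ meets only one of the balls of $E$.
So $\av_rp(x)\ge\beta^n(\omega-r^{-n})>0$.
Each function $\av_rp$ is continuous and periodic.
By compactness, there are finitely many radii in $(0,1]$ such that the maximum of the corresponding functions has a positive lower bound.
This gives (b).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Choose balls $B^i$, of radii $r_i>0$, with $\sum_i\lambda(B^i)<\infty$ and covering each point of $A$ infinitely often.
Then $e(s):=\sum_{r_i\le s}\lambda(B^i)\to0$ as $s\to0$.
For radii $s_k\searrow0$ still to be chosen, put $\vartheta_k:=6^{-n}\eta_k/2$ and
\begin{gather*}
E_k:=\bigcup\{B^i\mid s_k<r_i\le s_{k-1}\},\qquad E_k^+:=\{\dist(\cdot,E_k)<2R_k\},\\
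Q_k:=\{\av_{3s_k}\one_{E_{k+1}^+}>\vartheta_{k+1}\},\qquad C_k:=Q_k\cup(E_k\setminus Q_{k-1}).
\end{gather*}
Each point of $A$ lies in infinitely many $E_k$, and $E_k\subseteq C_k\cup C_{k-1}$ for $k\ge2$.
This proves (a).

We have $\lambda(E_k^+)\le(1+2L_k)^ne(s_{k-1})$.
On $Q_k^+:=\{\dist(\cdot,Q_k)<2R_k\}$, the average of $\one_{E_{k+1}^+}$ at radius $(2L_k+3)s_k$ is at least $(2L_k+3)^{-n}\vartheta_{k+1}$.
Averaging preserves integrals, so Markov's inequality gives $\lambda(Q_k^+)\le c_ke(s_k)$, where $c_k$ does not depend on the radii.
We can therefore choose $s_0,s_1,\dots$ in turn so small that, for all $k\ge1$,
\[
2R_k\le\eta_ks_{k-1},\qquad\lambda(E_k^+)\le\eta_k/2,\qquad\lambda(Q_k^+)\le2^{-n-1}\eta_k\min\{1,\lambda(B_{s_{k-1}}(0))\}.
\]
Since $V_k\subseteq Q_k^+\cup E_k^+$, (b) follows.

Let $s:=s_{k-1}$.
If $B_s(x)$ meets $V_k\setminus Q_k^+$, then $B_s(x)\subseteq B_{3s}(x')$ for some $x'\notin Q_{k-1}$, and so $\av_s\one_{E_k^+}(x)\le3^n\vartheta_k$.
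In every case, then, $\av_s\one_{V_k}(x)\le2^{-n}\eta_k$.
For $r\ge s$, Fubini's theorem gives
\[
\lambda(V_k\cap B_r(x))\le\int_{B_{2r}(x)}\av_s\one_{V_k}\,\mathrm{d}\lambda\le\eta_k\,\lambda(B_r(x)),
\]
which is (c).
\end{proof}

\subsection{Spreading mass in infinite dimension}

We use Riesz's lemma: in an infinite-dimensional normed space, $B_t(0)$ contains an infinite sequence with mutual distances greater than $t/2$.
We also use the theorem of \citet{Dvoretzky}: for every $d$, the space $X$ has a $d$-dimensional subspace with a Euclidean norm $|\cdot|$ such that $|\cdot|\le\norm{\cdot}\le2|\cdot|$.
Finally, the Cameron--Martin space $H$ of a centred Gaussian measure $\gamma$ consists of the translations that take $\gamma$ to an equivalent measure; its closure is $\supp(\gamma)$; and, among balls of a given radius, the one centred at $0$ has the largest mass \citep[see][]{Bogachev}.

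\begin{proof}[Proof of Lemma~\ref{lem:spread}]
For a random vector $\xi$, put $Q(\xi,r):=\sup_x\mathbb{P}(\xi\in B_r(x))$.
Adding an independent vector to $\xi$ does not increase this quantity.

Let $\xi_i$ be $2^{-i}d_i^{-1/2}$ times a standard Gaussian vector in a $d_i$-dimensional subspace as above, so that $\mathbb{E}\norm{\xi_i}\le2^{1-i}$.
A ball of radius $2^{-i-2}$ in $X$ meets this subspace inside a Euclidean ball of radius $2^{-i-1}$.
By the law of large numbers, we can take $d_i$ so large that
\[
Q(\xi_i,2^{-i-2})\le\mathbb{P}(|\xi_i|\le2^{-i-1})\le\phi(2^{-i-3})/i.
\]
Let $(z_j)$ be a dense sequence containing $Z$, and choose $c_j>0$ with $\sum_jc_j\norm{z_j}<\infty$.
Let $\gamma$ be the law of $\sum_i\xi_i+\sum_jc_j\zeta_jz_j$, where the $\zeta_j$ are standard normal and all summands are independent.
Then $H$ contains every $z_j$, so $\gamma$ is non-degenerate.
Also $\gamma(B_r(x))\le\phi(r)/i$ for $2^{-i-3}<r\le2^{-i-2}$.

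Given $t$, let $\xi'_0$ have law $\gamma$ conditioned on $B_{t/2}(0)$.
There is $I$ such that $Q(\xi_0',r)\le\phi(r)$ for $r\le2^{-I-4}t$.
For $1\le i\le I$, let $\xi_i'$ be uniform on a finite subset of $H\cap B_{2^{-i-1}t}(0)$ with mutual distances greater than $2^{-i-2}t$ and with at least $1/\phi(2^{-i-4}t)$ points.
Then $Q(\xi_i',r)\le\phi(r)$ for $2^{-i-4}t<r\le2^{-i-3}t$.
Let $\kappa_t$ be the law of the independent sum $\xi_0'+\dots+\xi_I'$.
It is supported in $B_t(0)$ and satisfies the required bound.
It is a finite mixture of $H$-translates of the law of $\xi_0'$, so $\kappa_t\ll\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:equidistant}]
Take $u_1,u_2,\ldots\in B_t(0)$ with mutual distances greater than $t/2$.
Each point of $Z$ is within $t/4$ of at most one of them; discard those terms.
Fix a unit vector $e$, and let $L:=t+\max_id_i$.
The functions $s\mapsto\norm{se-u_m}$ are $1$-Lipschitz and uniformly bounded on $[0,L]$, so a subsequence converges uniformly to a continuous function $F$.
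Since $F(0)\le t<d_i\le F(L)$, there is $a_i\in[0,L]$ with $F(a_i)=d_i$.
Put $l_i:=a_ie$, and let $U$ consist of $N$ sufficiently late terms of the subsequence.
\end{proof}

\begin{thebibliography}{99}

\bibitem[Andretta and Camerlo(2017)]{AC}
A.~Andretta and R.~Camerlo.
Analytic sets of reals and the density function in the Cantor space, 2017.
arXiv:1705.02285.

\bibitem[Ayanbayev et~al.(2022)]{AKLS}
B.~Ayanbayev, I.~Klebanov, H.~C. Lie, and T.~J. Sullivan.
$\Gamma$-convergence of Onsager--Machlup functionals: I. With applications to maximum a posteriori estimation in Bayesian inverse problems.
\emph{Inverse Probl.}, 38(2):025005, 2022.

\bibitem[Bartoszy\'nski(1988)]{Bartoszynski}
T.~Bartoszy\'nski.
On covering of real line by null sets.
\emph{Pacific J. Math.}, 131(1):1--12, 1988.

\bibitem[Bogachev(1998)]{Bogachev}
V.~I. Bogachev.
\emph{Gaussian Measures}.
American Mathematical Society, 1998.

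\bibitem[Dashti et~al.(2013)]{DLSV}
M.~Dashti, K.~J.~H. Law, A.~M. Stuart, and J.~Voss.
MAP estimators and their consistency in Bayesian nonparametric inverse problems.
\emph{Inverse Probl.}, 29(9):095017, 2013.

\bibitem[Dvoretzky(1961)]{Dvoretzky}
A.~Dvoretzky.
Some results on convex bodies and Banach spaces.
In \emph{Proc. Internat. Sympos. Linear Spaces (Jerusalem, 1960)}, pages 123--160, 1961.

\bibitem[D'yachkov(1993)]{Dyachkov}
A.~M. D'yachkov.
A description of the sets of Lebesgue points and points of summability for a Fourier series.
\emph{Math. USSR-Sb.}, 74(1):111--118, 1993.

\bibitem[Helin and Burger(2015)]{HB}
T.~Helin and M.~Burger.
Maximum a posteriori probability estimates in infinite-dimensional Bayesian inverse problems.
\emph{Inverse Probl.}, 31(8):085009, 2015.

\bibitem[Kechris(1995)]{Kechris}
A.~S. Kechris.
\emph{Classical Descriptive Set Theory}.
Springer, 1995.

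\bibitem[Klebanov et~al.(2023)]{KLS}
I.~Klebanov, H.~Lambley, and T.~J. Sullivan.
Classification of small-ball modes and maximum a posteriori estimators in metric spaces, 2023.
arXiv:2306.16278.

\bibitem[Lambley(2023)]{Lambley}
H.~Lambley.
Strong maximum a posteriori estimation in Banach spaces with Gaussian priors, 2023.
arXiv:2304.13622.

\bibitem[Lambley and Sullivan(2022)]{LS}
H.~Lambley and T.~J. Sullivan.
An order-theoretic perspective on modes and maximum a posteriori estimation in Bayesian inverse problems, 2022.
arXiv:2209.11517.

\bibitem[Rudin(1987)]{Rudin}
W.~Rudin.
\emph{Real and Complex Analysis}.
McGraw-Hill, third edition, 1987.

\bibitem[Zahorski(1946)]{Zahorski}
Z.~Zahorski.
Sur l'ensemble des points de non-d\'erivabilit\'e d'une fonction continue.
\emph{Bull. Soc. Math. France}, 74:147--178, 1946.

\end{thebibliography}
\end{document}
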